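# A Short Proof for the Constrained Recognition of Oriented Interval Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *oriented interval graph* is a mixed graph defined by intervals that point left or right. Two intersecting intervals are joined by an arc if they overlap and point the same way, and by an edge otherwise. Bachmann et al. [ESA 2026] showed that these graphs can be recognized in linear time if either the orientations or the containment edges are prescribed. Their proofs use modular decomposition, constrained permutation diagrams, and a case analysis of MPQ-trees.

We prove both theorems without these tools. An explicit formula for the endpoints shows that the order of the maximal cliques and the directions of the nestings can be chosen independently. Apart from sorting and graph search, the only algorithms that we use without proof are those for PQ-trees and 2-SAT.

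## 1 Introduction

A *mixed graph* has undirected edges as well as directed arcs. Gutowski, Mittelstädt, Rutter, Spoerhase, Wolff, and Zink [7] associated such a graph with every family of intervals that point left or right. Two intervals that overlap and point the same way yield an arc in that direction. All other intersecting pairs yield edges, and the edges of nested pairs are the *containment edges*. The resulting graphs are the *oriented interval graphs*.

Ordinary interval graphs are characterized by orderings of their maximal cliques [5] and can be recognized in linear time [3]. Gutowski et al. [7] gave a quadratic-time algorithm for the oriented case in which all intervals point right. Bachmann, Fiala, Münch, Rutter, Stumpf, and Wolff [2] then proved the following two results.

**Theorem 1.** *For a mixed graph $G$ and a set $E_{\mathrm{cont}}$ of its edges, one can decide in linear time whether some oriented interval representation of $G$ has exactly the containment edges $E_{\mathrm{cont}}$.*

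**Theorem 2.** *For a mixed graph $G$ and a map $\varphi\colon V(G)\to\{-1,1\}$, one can decide in linear time whether some oriented interval representation of $G$ has orientation $\varphi$.*

For Theorem 1, they add a vertex for each maximal clique and solve a constrained representation problem for permutation graphs by modular decomposition. For Theorem 2, they classify how arcs constrain the nodes of an MPQ-tree, and they show by normalizing and rearranging representations that these constraints suffice. They then run the algorithm of Theorem 1 on two subgraphs and merge the results.

**Our Contribution.** We derive both theorems from one criterion, Lemma 3. It says that given directions for the overlaps and nestings can be realized if and only if three simple conditions hold. Only one condition involves the clique order, and that condition does not involve the nestings. This observation replaces the analysis of MPQ-trees. Theorem 2 follows by computing the nestings and the clique order separately (Section 3). Theorem 1 additionally needs a 2-SAT formula for the overlaps whose direction is unknown (Section 4).

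Several ingredients are known. The plan of choosing a clique order and then ordering the endpoints comes from [7]. The relation $\prec_\varphi$ and the mirroring idea of Lemma 7 are from [2]. Lemma 4 is the classical argument of Dushnik and Miller [4]. Lemma 5 adapts the $O(n+m\log n)$-time transitive orientation algorithm of Habib, McConnell, Paul, and Viennot [8], which becomes linear in our setting. Köbler, Kuhnert, and Verbitsky [9] enforce common endpoints by adding set differences to a consecutive-ones instance; Lemma 6 does so with two sets per vertex. Representations with prescribed containments and undirected overlaps are also studied in [6, 10].

## 2 Preliminaries

**Oriented Interval Representations.** Let $G$ be a mixed graph on a set $V$ of $n$ vertices. It has $m$ edges and arcs, and we may assume that no two of them join the same pair. Unless stated otherwise, adjacency refers to the underlying undirected graph $U$.

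A *representation* consists of intervals $I_v=[l_v,r_v]$ for $v\in V$, with distinct endpoints, such that two intervals intersect exactly when their vertices are adjacent. Intersecting intervals are either *nested* or they *overlap*. We say that $I_u$ overlaps $I_v$ *from the left* if $l_u<l_v<r_u<r_v$.

We view an *orientation* $\varphi\colon V\to\{-1,1\}$ as a 2-coloring. Write $u\prec_\varphi v$ if $(u,v)$ is an arc with both ends of color $1$, or $(v,u)$ is an arc with both ends of color $-1$. A representation is an oriented interval representation of $G$ with orientation $\varphi$, or *$\varphi$-oriented*, exactly if

- all arcs are monochromatic,
- $I_u$ overlaps $I_v$ from the left whenever $u\prec_\varphi v$, and
- the intervals of every monochromatic edge are nested.

For both theorems, it suffices to *find* a solution in linear time under the assumption that one exists. On arbitrary input, we reject if a step fails or the time bound is exceeded, and otherwise we verify the output. Our endpoints are integers of size $O(n^2)$. So in linear time we can radix sort them, check that exactly $m$ pairs intersect, and test every edge and arc.

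**Clique Orders and PQ-Trees.** Let $K_v$ be the set of maximal cliques of $U$ that contain $v$. Distinct vertices $u,v$ are adjacent if and only if $K_u\cap K_v\ne\emptyset$. They are *twins* if $K_u=K_v$. A *clique order* $\sigma$ is a linear order of the maximal cliques in which each $K_v$ occupies consecutive positions $a_v,\dots,b_v$. We write
$$u\le_\sigma v \quad\text{if}\quad a_u\le a_v \text{ and } b_u\le b_v .$$
Every representation induces a clique order: choose a common point of the intervals of each maximal clique, and sort these points. In this order,
$$l_u<l_v\ \Rightarrow\ a_u\le a_v \qquad\text{and}\qquad r_u<r_v\ \Rightarrow\ b_u\le b_v. \tag{1}$$

A *PQ-tree* is a rooted ordered tree whose inner nodes are P-nodes or Q-nodes. It represents the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes. Thus each Q-node has two *states*. We count nodes with two children as Q-nodes.

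We use the following published results.

- Given a family of subsets of a finite set, one can compute a PQ-tree representing exactly the orders in which all these subsets are consecutive, or find that there is no such order. The time is linear in the total size of the input [3].
- Interval graphs are chordal, and they satisfy $\sum_v|K_v|=O(n+m)$. Their maximal cliques and a clique order can be computed in linear time [3, 5].
- One can solve 2-SAT, and find a satisfying assignment if there is one, in linear time [1].

**Transitive Orientations.** A *transitive orientation* of a graph $H$ directs its edges so that they form a transitive relation. Its reverse is also transitive. A *source* is a vertex without incoming edges. A *module* is a vertex set $M$ such that each vertex outside $M$ is adjacent in $H$ to all or none of $M$. Two facts are immediate from these definitions.

- *Forcing.* If $xz$ and $yz$ are edges and $xy$ is not, then a transitive orientation directs both edges into $z$ or both out of $z$.
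- *Substitution.* Let $M$ be a module and $z\in M$. Any transitive orientations of $H[M]$ and $H-(M\setminus\{z\})$ combine into one of $H$, by directing all edges between $M$ and the rest like those at $z$.

## 3 Prescribed Orientations

### 3.1 Constructing a Representation

Let $\prec$ and $\sqsubset$ be relations, not necessarily transitive, that relate only adjacent vertices. A representation *realizes* $(\prec,\sqsubset)$ if $I_u$ overlaps $I_v$ from the left whenever $u\prec v$, and $I_u\subset I_v$ whenever $u\sqsubset v$. Equivalently, its left and right endpoints increase along the arcs of the digraphs
$$L={\prec}\cup{\sqsupset}\qquad\text{and}\qquad R={\prec}\cup{\sqsubset},$$
respectively, where $\sqsupset$ is the reverse of $\sqsubset$.

**Lemma 3.** *Let $\sigma$ be a clique order. Some representation with clique order $\sigma$ realizes $(\prec,\sqsubset)$ if and only if*

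- **(A)** *$u\prec v$ implies $u\le_\sigma v$,*
- **(B)** *$u\sqsubset v$ implies $K_u\subseteq K_v$, and*
- **(C)** *$L$ and $R$ are acyclic.*

*In this case, such a representation can be computed in linear time.*

*Proof.* Conditions (A) and (B) are necessary by (1). Condition (C) is necessary because endpoints cannot increase along a cycle.

Conversely, let $\lambda,\rho\colon V\to\{1,\dots,n\}$ be topological numberings of $L$ and $R$, and set
$$l_v=2n\,a_v+\lambda(v),\qquad r_v=2n\,b_v+n+\rho(v).$$
These endpoints are distinct modulo $2n$, and $l_u<r_v$ if and only if $a_u\le b_v$. Hence they form a representation. Its clique order is $\sigma$, since the point $2ni+n+\frac12$ lies in $I_v$ exactly when $a_v\le i\le b_v$.

If $(u,v)\in L$, then $a_u\le a_v$ by (A) or (B), and $\lambda(u)<\lambda(v)$. Thus $l_u<l_v$. In the same way, $(u,v)\in R$ implies $r_u<r_v$. ∎

Only (A) mentions $\sigma$. So if $G$ has a $\varphi$-oriented representation, then it has one for every clique order that satisfies (A) for $\prec_\varphi$. The next lemma gives similar freedom in the choice of $\sqsubset$.

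**Lemma 4.** *Fix a representation and a set $W\subseteq V$. Let $\prec$ be the relation "overlaps from the left" on $W$, and let $\sqsubset$ be any transitive orientation of the graph of nested pairs in $W$. Then (C) holds.*

*Proof.* The relation $P=\{(u,v)\in W^2 : l_u<l_v,\ r_u<r_v\}$ is transitive, contains $\prec$, and compares exactly the pairs that are not nested. Hence $P\cup{\sqsubset}$ is a tournament. A directed triangle in it would have two consecutive arcs from the same transitive relation, which is impossible. So the tournament is acyclic, and so is its subgraph $R$. The same argument with $\sqsupset$ applies to $L$. ∎

### 3.2 Computing a Nesting Order

Let $H$ be a spanning subgraph of $U$. A *nesting order* of $H$ is a transitive orientation $\sqsubset$ of $H$ that satisfies (B). The next lemma also follows from the linear-time algorithm for extending partial transitive orientations [11], which uses modular decomposition. We prove it directly. Every class $T$ of twins is a clique of $U$, so we may spend $O(|T|^2)$ time on it.

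**Lemma 5.** *If $H$ has a nesting order, then one can be computed in $O(n+m)$ time.*

*Proof.* In this proof, adjacency refers to $H$. We first list the vertices of each twin class $T$ by repeatedly appending an unlisted vertex whose 0/1 vector of adjacencies to the listed vertices of $T$ is lexicographically least. This is a lexicographic breadth-first search of the complement of $H[T]$. It takes $O(|T|^2)$ time if the unlisted vertices are kept in sorted groups of equal vectors.

*Claim. If $B\subseteq T$ is a nonempty module of $H$, then its last listed vertex $z$ is a source in some transitive orientation of $H[B]$.*

We use induction on $|B|$, the case $|B|=1$ being trivial. Order $B$ as in the list, and let $Z$ be its longest proper suffix that is a module. Note that $z\in Z$.

Consider any $y\in B\setminus Z$ other than the first vertex of $B$. The members of the suffix of $B$ starting at $y$ are sorted by their adjacency vectors to the vertices listed before $y$. These vectors are not all equal, because $B$ is a module and this suffix is not. So the vector of $y$ is smaller than that of $z$, and some $x$ listed before $y$ is adjacent to $z$ but not to $y$. As $B$ is a module, $x\in B$. If $yz$ is an edge, it is therefore forced to be directed like $xz$.

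Repeating this step leads to the first vertex of $B$. Hence $z$ is a source in any transitive orientation of $H[(B\setminus Z)\cup\{z\}]$ or in its reverse. Substituting for $z$ the orientation of $H[Z]$ given by induction proves the claim.

We now refine an ordered partition of $V$ into *blocks*. The invariant is that some nesting order directs all edges between different blocks forward. By (B), this holds for the twin classes sorted by increasing $|K_v|$, which we obtain by radix sorting the pairs $(b_v-a_v,a_v)$ of any clique order. We apply two rules.

1. If a vertex $x$ outside a block $B$ has both neighbors and non-neighbors in $B$, split $B$ into these two sets, with the non-neighbors on the side facing $x$.
2. If Rule 1 does not apply, take a block $B$ with $|B|\ge2$ and its last listed vertex $z$. Replace $B$ by $\{z\}$ followed by $B\setminus\{z\}$.

Rule 1 preserves the invariant by forcing. In Rule 2, $B$ is a module, so we can substitute the orientation from the claim into the nesting order. This changes only edges inside $B$, which join twins, and so the invariant is again preserved. Once all blocks are singletons, directing all edges forward gives a nesting order.

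For the running time, store the blocks as ranges of one array. First test Rule 1 for each vertex $x$ against the blocks outside its twin class that contain a neighbor of $x$. All members of these blocks are adjacent to $x$ in $U$, so this takes $O(n+m)$ time in total.

Whenever a block splits into $B_1$ and $B_2$, at any stage, put this pair in a queue. To process it, test each vertex of $B_1$ against the current blocks inside $B_2$, and vice versa. With the adjacency matrix of the twin class, this takes $O(|B_1||B_2|)$ time. When the queue is empty, Rule 1 does not apply, and we use Rule 2 on the first non-singleton block $B$ in $O(|B|)$ time. Any two twins are separated only once, so all this takes $O(\sum_T|T|^2)=O(n+m)$ time. ∎

### 3.3 Computing a Clique Order

Let $O$ be a set of edges of $U$. A clique order $\sigma$ is *tight* for $O$ if every pair in $O$ is comparable under $\le_\sigma$. By (1), a representation in which all pairs in $O$ overlap has a tight clique order. For twins, both $u\le_\sigma v$ and $v\le_\sigma u$ always hold. For non-twins, at most one of them holds.

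**Lemma 6.** *If there is a tight clique order, then one can compute in linear time*

- *a PQ-tree that represents exactly the tight clique orders, and*
- *for each pair $\{u,v\}\in O$ of non-twins, a Q-node $q_{uv}$ such that one of its states implies $u\le_\sigma v$ and the other implies $v\le_\sigma u$.*

*Proof.* Call the sets $K_u\cap K_v$ with $\{u,v\}\in O$ the *traces* on $v$. They are nonempty, and they are consecutive in every clique order. A clique order is tight if and only if, for every $v$, each trace on $v$ contains the first or the last clique of $K_v$.

For each $v$ that has a trace, let $S_v$ be a smallest trace on $v$. Let $S'_v$ be a smallest trace on $v$ that does not contain $S_v$, or $S'_v=S_v$ if there is none. Then every trace on $v$ contains $S_v$ or $S'_v$. Indeed, take a tight order in which $S_v$ is, say, a prefix of $K_v$. All traces that are prefixes contain $S_v$. The traces not containing $S_v$ are therefore suffixes, and so they contain $S'_v$.

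Consequently, a clique order is tight if and only if all $S_v$ and $S'_v$ are prefixes or suffixes of $K_v$. The tight orders are thus exactly the orders in which all sets
$$K_v,\qquad K_v\setminus S_v,\qquad K_v\setminus S'_v$$
are consecutive. These sets have linear total size. They can be found in linear time by handling traces as ranges of an arbitrary clique order. We build their PQ-tree.

Now let $\{u,v\}\in O$ with, say, $K_v\not\subseteq K_u$. The nonempty sets $X=K_v\cap K_u$ and $Y=K_v\setminus K_u$ are consecutive in every tight order $\sigma$, and so is their union. We have $u\le_\sigma v$ if $X$ precedes $Y$, and $v\le_\sigma u$ otherwise. Let $c\in X$ and $c'\in Y$ be neighbors in the current leaf order, and let $q_{uv}$ be their lowest common ancestor. The order of its children alone determines whether $X$ precedes $Y$.

Suppose that $q_{uv}$ is a P-node, and take a leaf $c''$ below a third child. Each of $c,c',c''$ can be placed between the other two. Placing $c''$ in the middle shows that $c''\in X\cup Y$. But if $c''\in X$, then placing $c'$ in the middle separates $X$, and if $c''\in Y$, then placing $c$ in the middle separates $Y$. So $q_{uv}$ is a Q-node.

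One traversal of the tree finds the lowest common ancestor of every two neighboring leaves. Each $q_{uv}$, together with the meaning of its states, is then read off in constant time from the current ranges of $K_u$ and $K_v$. ∎

*Proof of Theorem 2.* Assume that $G$ has a $\varphi$-oriented representation $\mathcal I$. Let $H$ be the graph of monochromatic edges of $G$. Inclusion in $\mathcal I$ gives a nesting order of $H$, so Lemma 5 computes some nesting order $\sqsubset$. Condition (B) holds by definition. Applying Lemma 4 to each of the two color classes shows that $(\prec_\varphi,\sqsubset)$ satisfies (C).

Apply Lemma 6 to the set $O$ of pairs joined by arcs. For all non-twins $u\prec_\varphi v$, put $q_{uv}$ in the state that gives $u\le_\sigma v$. These demands do not conflict, since the clique order of $\mathcal I$ meets all of them. The resulting leaf order $\sigma$ satisfies (A). Lemma 3 now yields, in linear time, a representation that realizes $(\prec_\varphi,\sqsubset)$ and hence is $\varphi$-oriented. ∎

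Note that this proof works with any nesting order of $H$.

## 4 Prescribed Containment Edges

In this section, a *solution* is an oriented interval representation of $G$ whose set of containment edges is $E_{\mathrm{cont}}$. The set $O=E(U)\setminus E_{\mathrm{cont}}$ consists of the pairs that must overlap.

### 4.1 Computing an Orientation

Call an orientation *suitable* if all arcs of $G$ are monochromatic and all edges of $G$ outside $E_{\mathrm{cont}}$ are bichromatic. The orientation of every solution is suitable. On each component of the graph $(V,O)$, a suitable orientation is unique up to sign, and a graph search finds one in linear time.

**Lemma 7.** *If there is a solution, then there is one for every suitable orientation.*

*Proof.* It suffices to change the signs of a solution on one component $W$ of $(V,O)$. Let $p_1<\dots<p_t$ be the endpoints of the intervals of $W$, and let $x\notin W$. If $I_x$ contains an endpoint of $I_w$ with $w\in W$, then it contains $I_w$, as the two do not overlap. It then contains an endpoint of every interval that overlaps $I_w$. Since $W$ is connected, $I_x$ contains all of $p_1,\dots,p_t$ or none of them. Hence $I_x$ contains $[p_1,p_t]$, is disjoint from it, or lies in a gap $(p_i,p_{i+1})$.

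Reflect the intervals of $W$ within $[p_1,p_t]$, and translate the contents of each gap to the mirror image of that gap. Every pair remains disjoint, nested, or overlapping as before, and exactly the overlaps within $W$ change direction. Changing the signs on $W$ therefore gives a solution. ∎

### 4.2 Directing the Remaining Overlaps

It remains to direct the bichromatic pairs in $O$. Every triangle contains a monochromatic pair, whose direction will be known in advance. This turns (C) into a set of implications, and linearly many of them suffice.

**Lemma 8.** *Given an orientation $\varphi$ and a representation $\mathcal J$, one can list in linear time triangles $(v,x,y)$ of $U$ with the following property. Let $D$ arise from $U$ by directing all edges, the monochromatic ones by increasing left endpoint in $\mathcal J$. Then $D$ is acyclic if and only if every listed triangle satisfies*
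$$(v,x)\in D\ \Rightarrow\ (v,y)\in D. \tag{2}$$

*Proof.* For each ordered pair $(v,y)$ of adjacent vertices, let $X(v,y)$ be the set of neighbors $x$ of $v$ with $\varphi(x)=\varphi(y)$ and $l_x<l_y<r_x$. If this set is nonempty, list $(v,x',y)$, where $x'$ is its member with the largest left endpoint.

One pass over the sorted endpoints gives each $v$ the sorted endpoints of its neighbors. Sweep over these, keeping for each color a doubly linked list of the open intervals in order of their left endpoints. When the sweep reaches $l_y$, the last entry in the list for $\varphi(y)$ is $x'$. So the total time is linear.

A violation of (2) gives the cycle $v\to x\to y\to v$. Conversely, assume (2) for the listed triangles. Every $x\in X(v,y)\setminus\{x'\}$ satisfies $l_x<l_{x'}<l_y<r_x$ and thus lies in $X(v,x')$. By induction on $l_y$, (2) holds for all $x\in X(v,y)$. Since every triangle contains a monochromatic pair, $D$ has no directed triangle. A shortest directed cycle has no chord, and $U$ is chordal. Hence $D$ is acyclic. ∎

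*Proof of Theorem 1.* Assume that there is a solution, and compute a suitable orientation $\varphi$. By Lemma 7, some solution $\mathcal I$ has orientation $\varphi$. Its existence allows us to compute the following in linear time:

- a nesting order $\sqsubset$ of $(V,E_{\mathrm{cont}})$, by Lemma 5;
- the PQ-tree and the nodes $q_{uv}$ for $O$, by Lemma 6;
- a representation $\mathcal J$ that realizes $\prec_\varphi$ and the monochromatic part of $\sqsubset$, by the proof of Theorem 2. (This part is a nesting order of the monochromatic edges of $G$.)

We look for a relation $\prec$ that directs each pair in $O$. Introduce one Boolean variable for the direction of each such pair and one for the state of each Q-node. We require that

1. $\prec$ contains $\prec_\varphi$;
2. for each pair $\{u,v\}\in O$ of non-twins, $u\prec v$ if and only if the state of $q_{uv}$ gives $u\le_\sigma v$;
3. $L={\prec}\cup{\sqsupset}$ and $R={\prec}\cup{\sqsubset}$ are acyclic.

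The first two requirements are unit clauses and equivalences of literals. Given the first, both $L$ and $R$ direct all edges of $U$, and they direct the monochromatic ones by increasing left and right endpoint in $\mathcal J$, respectively. So Lemma 8 applies to $L$ with $\mathcal J$, and to the reverse of $R$ with the mirror image of $\mathcal J$. It expresses the third requirement by implications of the form (2), each side of which is a literal or a constant. We obtain a 2-SAT formula in linear time.

The overlap directions and the clique order of $\mathcal I$ satisfy this formula. The first requirement holds because $\mathcal I$ is $\varphi$-oriented, the second by (1), and the third by Lemma 4 with $W=V$.

Compute any satisfying assignment, and let $\sigma$ be a leaf order with the chosen states. Then (A), (B), and (C) hold, so Lemma 3 yields a representation that realizes $(\prec,\sqsubset)$. In it, the pairs in $E_{\mathrm{cont}}$ are nested, and the pairs in $O$ overlap in directions that extend $\prec_\varphi$. As $\varphi$ is suitable, this is a solution. ∎

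## 5 Concluding Remarks

Both algorithms construct a representation whenever one exists. As in [2], the case $E_{\mathrm{cont}}=\emptyset$ of Theorem 1 covers oriented proper interval graphs. Our proofs depend on knowing which pairs must be nested, since this lets us fix the nesting order first. They therefore do not settle the recognition problem in which neither $\varphi$ nor $E_{\mathrm{cont}}$ is given.
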